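\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\id}{\mathrm{id}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\omin}{\otimes_{\mathrm{min}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}
\parskip=0.5\baselineskip
\parindent=4mm

\title[Frames and pullbacks]{Frames and pullbacks of\\ associated noncommutative vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T15, 46L80, 46L85, 58B32}

\begin{abstract}
We give a short elementary proof of the theorem of Hajac and Maszczyk that forming associated noncommutative
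vector bundles commutes with pulling back along equivariant maps. An associated module is encoded by two
rectangular matrices subject to three relations. Equivariant homomorphisms preserve these relations, and the inverse
of the comparison map can be read off from the matrices. The argument covers principal extensions over arbitrary
coalgebras and free actions of compact quantum groups on unital C*-algebras, and in both cases it starts from the
definitions. It uses neither entwinings nor flatness, and it shows along the way that the associated modules are
finitely generated and projective.
\end{abstract}

\maketitle
\tableofcontents

\noindent
To show that a noncommutative vector bundle is nontrivial, one can pull it back to a simpler quantum space and compute
there. For bundles associated with quantum principal bundles, this method rests on a theorem of Hajac and
Maszczyk~\cite{hm}, who applied it to quantum quaternionic projective spaces. The purpose of this note is to reduce
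the proof of their theorem to a few lines of matrix algebra.

The idea is visible in the classical case. Let $M\to M/G$ be a compact principal bundle and let $\pi\colon G\to U(n)$
be a representation. Finitely many sections span all fibers of the associated vector bundle. Written as rows, they form
a function $X$ from $M$ to the $N\times n$ matrices of rank $n$ such that $X(mg)=X(m)\pi(g)$. Its left inverse
$Y:=(X^*X)^{-1}X^*$ yields a $G$-invariant idempotent $XY$, and this idempotent describes the associated bundle.
If we compose $X$ and $Y$ with an equivariant map $M'\to M$, we get matrices of the same kind on~$M'$.
Hence the pullback of the associated bundle is the associated bundle.

In the noncommutative setting, $G$ becomes a coalgebra $\C$, the principal bundle becomes a principal $\C$-extension
$\B\subseteq\A$, and the sections form the cotensor product $\A\Box^\C V$. The definitions are recalled below.
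The statement to be proved is:

\noindent{\bf Theorem 0.1} (\cite[Theorems 0.1, 1.8 and 2.1]{hm}){\bf .}
\emph{Let $\B\subseteq\A$ and $\B'\subseteq\A'$ be principal $\C$-extensions, $f\colon\A\to\A'$ an equivariant algebra
homomorphism, and $V$ a finite-dimensional left $\C$-comodule. Then $f(\B)\subseteq\B'$, and $f$ induces an isomorphism
$$
\B'\otimes_\B(\A\Box^\C V)\cong\A'\Box^\C V
$$
of finitely generated projective left $\B'$-modules, natural in~$V$. Thus $f_*[\A\Box^\C V]=[\A'\Box^\C V]$ in
$K_0(\B')$. The same holds for the modules associated with free actions of a compact quantum group on unital
C*-algebras, and any equivariant unital $*$-homomorphism~$f$.}

Two approaches are given in~\cite{hm}. The first rests on two results of Brzezi\'nski and Hajac: the existence of
bicolinear strong connections, and the formula for an idempotent of an associated module
\cite[Lemmas 2.2 and 2.3, Theorem 3.1]{chg}. One inverts the canonical entwinings to see that $f$ is also left colinear,
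chooses bases and functionals adapted to~$f$, and compares the two resulting idempotents by a block conjugation.
The second approach \cite[Theorem 1.3]{hm}, stated for cosemisimple~$\C$, is faithfully flat descent
(cf.\ \cite{sch} and \cite[Lemma 2.4]{bh}; see \cite{dm} for a categorical development). It is short, but to apply it to
principal extensions one needs their right faithful flatness \cite[Theorem 2.5]{chg}, and finite projectivity has to be
proved separately. The C*-algebraic statement is then obtained through the theorem of Baum, De~Commer and Hajac that
freeness is equivalent to principality~\cite{bdh}.

None of these results is used here. We keep track of the pair $(X,Y)$, which we call a \emph{frame}, instead of the
idempotent alone. The proof has three steps: a frame determines the associated module (Lemma~\ref{basis}), the image of
a frame is a frame (Theorem~\ref{transfer}), and frames exist (Lemmas~\ref{exist} and~\ref{cstar}).

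Such pairs of matrices are familiar for multiplicative coactions. They produce the monopole and instanton idempotents
of \cite{hmaj,lvs}. Schwieger and Wagner, building on De~Commer and Yamashita~\cite{dy}, characterize free actions
by equivariant coisometries and describe the associated modules in terms of them
\cite[Lemma~3.3 and Section~4]{sw}. Lemma~\ref{cstar} is a version of their result, for which we include a direct proof.
Our passage from a splitting to a connection is the formula of \cite[Lemma 2.3]{chg} (cf.~\cite{dgh}), and expanding a
connection on matrix coefficients is the idea behind the idempotents of \cite{chg,bb}. What we add is that frames still
work when the coaction is not multiplicative (Lemma~\ref{basis}), and that a \emph{shortest} expansion of a one-sided
connection is already a frame (Lemma~\ref{exist}).

Section~1 treats coalgebras and Hopf algebras, and Section~2 treats C*-algebras. The method gives slightly more than
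Theorem~0.1: two of the four axioms of principality are not needed for~$\A$, only the injectivity of the canonical
map is needed for~$\A'$, and the isomorphism holds for $V$ of any dimension. We do not revisit
\cite[Theorem~1.3]{hm}, whose hypotheses are different, or the applications given in~\cite{hm}.

\section{Base change for modules associated with coalgebra coactions}

We work over a field. All algebras and algebra homomorphisms are unital. Let $(\C,\Delta,\varepsilon)$ be a coalgebra,
and let $\A$ be an algebra, with multiplication $m$, that is a right $\C$-comodule via
$\delta(a)=a_{(0)}\otimes a_{(1)}$. We let $\A$ act on $\A\otimes\C$ and on $\A\otimes\A$ by left multiplication on the
first leg. The \emph{coaction-invariant subalgebra} and the \emph{canonical map} are
\begin{gather*}
\B:=\{b\in\A\mid \delta(ba)=b\,\delta(a)\text{ for all }a\in\A\},\\
\can\colon\A\otimes_\B\A\longrightarrow\A\otimes\C,\qquad a\otimes\tilde a\longmapsto a\,\delta(\tilde a).
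\end{gather*}
The module \emph{associated} with a left $\C$-comodule $(V,\varrho)$ is the left $\B$-submodule
$\A\Box^\C V:=\ker(\delta\otimes\id-\id\otimes\varrho)$ of $\A\otimes V$.

Primes refer to a second algebra with a right coaction of~$\C$. An algebra homomorphism $f\colon\A\to\A'$ is
\emph{equivariant} if $\delta'\circ f=(f\otimes\id)\circ\delta$. If also $f(\B)\subseteq\B'$, we have the
\emph{comparison map}
\begin{equation}
\theta_V\colon\B'\otimes_\B(\A\Box^\C V)\longrightarrow\A'\Box^\C V,\qquad
b'\otimes x\longmapsto b'\,(f\otimes\id)(x).
\end{equation}
It is left $\B'$-linear and natural in $V$, so our task is to invert it.

We first state the result in the most common setting. Let $\C=\cH$ be a Hopf algebra with bijective antipode~$S$, and let
$\A$ be a comodule algebra, i.e., let $\delta$ be an algebra homomorphism. Then $\B=\{b\mid\delta(b)=b\otimes1\}$. As
in~\cite{hm}, $\A$ is called \emph{principal} if it has a \emph{strong connection}. This is a unital linear map
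$\ell\colon\cH\to\A\otimes\A$, $\ell(h)=h^{\langle1\rangle}\otimes h^{\langle2\rangle}$, such that
\begin{gather}
(\id\otimes\delta)\circ\ell=(\ell\otimes\id)\circ\Delta,\qquad m\circ\ell=\varepsilon(\cdot)1,\label{right}\\
\delta(h^{\langle1\rangle})\otimes h^{\langle2\rangle}
={h_{(2)}}^{\langle1\rangle}\otimes S(h_{(1)})\otimes{h_{(2)}}^{\langle2\rangle}.\label{left}
\end{gather}

\begin{theorem}\label{hopf}
Let $f\colon\A\to\A'$ be an equivariant homomorphism of $\cH$-comodule algebras, with $\A$ principal. Then
$f(\B)\subseteq\B'$, and $\theta_V$ is an isomorphism for every left $\cH$-comodule~$V$. If $\dim V<\infty$, then both
associated modules are finitely generated projective, and $f_*[\A\Box^\cH V]=[\A'\Box^\cH V]$.
\end{theorem}

This will follow in Subsection~\ref{back} from the argument for general coalgebras.

\subsection{Frames}

Maps are applied to matrices entrywise, and $P\otimes Q$ denotes the matrix with entries $\sum_jP_{ij}\otimes Q_{jk}$.
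If $V$ has a finite basis $v_1,\dots,v_n$, define the matrix $c\in M_n(\C)$ by $\varrho(v_i)=\sum_jc_{ij}\otimes v_j$.
Then $\Delta(c)=c\otimes c$ and $\varepsilon(c)=I_n$. Identifying $\sum_ix_i\otimes v_i$ with the row $(x_1,\dots,x_n)$,
we have
\begin{equation}
\A\Box^\C V=\{x\in\A^n\mid\delta(x)=x\otimes c\}.
\end{equation}

\begin{definition}
A \emph{frame} for $V$ over $\A$ is a pair $X\in M_{N\times n}(\A)$, $Y\in M_{n\times N}(\A)$ such that, for some basis
of~$V$,
\begin{equation}\label{frame}
\delta(X)=X\otimes c,\qquad YX=I_n,\qquad p:=XY\in M_N(\B).
\end{equation}
\end{definition}

The matrix $p$ is then an idempotent, and the rows of $X$ belong to $\A\Box^\C V$. We need just one compatibility between
the coaction and the multiplication.

\begin{definition}
The coaction $\delta$ is \emph{admissible} if, for all finite families $x_i,y_i\in\A$ and all $a\in\A$,
\begin{equation}\label{adm}
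\sum_ix_i\,\delta(y_i)=0\quad\Longrightarrow\quad\sum_ix_i\,\delta(y_ia)=0.
\end{equation}
\end{definition}

If $\can$ is injective, then $\delta$ is admissible, because the premise says that $\sum_ix_i\otimes_\B y_i=0$.
The coaction of a comodule algebra is also admissible: multiply the premise by $\delta(a)$ on the right.

\begin{lemma}\label{basis}
Let $\delta$ be admissible and let $(X,Y)$ be a frame for~$V$. Then $xY\in\B^N$ for every $x\in\A\Box^\C V$.
Consequently, $x\mapsto xY$ is an isomorphism of left $\B$-modules $\A\Box^\C V\to\B^Np$, with inverse $z\mapsto zX$.
\end{lemma}
\begin{proof}
Put $z:=xY$. Since $YX=I_n$, we have $zX=x$ and $zp=z$. Hence
$$
\delta(x)=x\otimes c=zX\otimes c=z\,\delta(X).
$$
Take $a\in\A$. Applying \eqref{adm} entrywise and summing, we may multiply both arguments of $\delta$ on the right by
the matrix~$Ya$. As $p$ has entries in~$\B$, this gives
$$
\delta(za)=z\,\delta(pa)=zp\,\delta(a)=z\,\delta(a).
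$$
Thus $z\in\B^N$. The last claim follows from $YX=I_n$ and $XY=p$.
\end{proof}

\begin{theorem}\label{transfer}
Let $f\colon\A\to\A'$ be an equivariant homomorphism of algebras with admissible coactions. Assume that every
finite-dimensional left $\C$-comodule has a frame over~$\A$. Then:
\begin{enumerate}
\item $f(\B)\subseteq\B'$, and $\theta_V$ is an isomorphism for every left $\C$-comodule~$V$.
\item If $\dim V<\infty$ and $p$ is the idempotent of a frame for $V$ over $\A$, then $\A\Box^\C V\cong\B^Np$ and
$\A'\Box^\C V\cong\B'^Nf(p)$. In particular, both modules are finitely generated projective, and
$f_*[\A\Box^\C V]=[\A'\Box^\C V]$ in $K_0(\B')$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $b\in\B$ we have $\delta(b)=b\,\delta(1)$, whence $\delta'(f(b))=f(b)\,\delta'(1)$. By \eqref{adm}, $f(b)\in\B'$.

Let $\dim V<\infty$ and let $(X,Y)$ be a frame over~$\A$. Applying $f$ to \eqref{frame}, we see that $(f(X),f(Y))$ is a
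frame over~$\A'$. Now Lemma~\ref{basis} gives~(2). It also shows that
\begin{equation}
\eta\colon\A'\Box^\C V\longrightarrow\B'\otimes_\B(\A\Box^\C V),\qquad\eta(x'):=x'f(Y)\otimes_\B X,
\end{equation}
is well defined. (Here the entries of the row $x'f(Y)\in\B'^N$ are paired with the rows of~$X$.) This map inverts
$\theta_V$: we have $\theta_V(\eta(x'))=x'f(YX)=x'$ and, as $xY\in\B^N$,
$$
\eta(\theta_V(b'\otimes_\B x))=b'f(xY)\otimes_\B X=b'\otimes_\B xYX=b'\otimes_\B x.
$$

An arbitrary $V$ is the directed union of its finite-dimensional subcomodules~$W$. Then $\A\Box^\C V$ is the directed
union of the $\A\Box^\C W$, and likewise for~$\A'$. Tensor products commute with direct limits, so $\theta_V$ is the
direct limit of the isomorphisms~$\theta_W$.
\end{proof}

\subsection{Principal extensions}

It remains to produce frames. A one-sided version of a strong connection is enough for this.

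\begin{lemma}\label{exist}
Let $\ell\colon\C\to\A\otimes\A$ be a linear map that satisfies \eqref{right} and
\begin{equation}\label{base}
a_{(0)}\,\ell(a_{(1)})\in\B\otimes\A\qquad\text{for all }a\in\A.
\end{equation}
Then every finite-dimensional left $\C$-comodule has a frame over~$\A$.
\end{lemma}
\begin{proof}
View $\ell(c)\in M_n(\A\otimes\A)$ as an element of $M_{n\times1}(\A)\otimes M_{1\times n}(\A)$, and write it as a
shortest sum $\sum_{r=1}^NY_r\otimes X_r$ of simple tensors. Then the columns $Y_r$ are linearly independent over the
ground field, and so are the rows~$X_r$. Assemble them into matrices $Y$ and $X$, so that $\ell(c)=Y\otimes X$.
Evaluating \eqref{right} on $c$, we get
$$
Y\otimes\delta(X)=Y\otimes X\otimes c,\qquad YX=I_n.
$$
The independence of the $Y_r$ yields $\delta(X)=X\otimes c$. Therefore, \eqref{base} for the entries of $X$ says that
$X\ell(c)=XY\otimes X$ has entries in $\B\otimes\A$. The independence of the $X_r$ yields $XY\in M_N(\B)$.
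\end{proof}

\begin{definition}[\cite{chg}]
The inclusion $\B\subseteq\A$ is a \emph{principal $\C$-extension} if:
\begin{enumerate}
\item[(P1)] $\can$ is bijective;
\item[(P2)] the multiplication $\B\otimes\A\to\A$ has a left $\B$-linear right $\C$-colinear splitting
$s\colon\A\to\B\otimes\A$;
\item[(P3)] $\delta(1)=1\otimes e$ for a group-like element $e\in\C$;
\item[(P4)] the map $\C\otimes\A\to\A\otimes\C$, $\gamma\otimes a\mapsto\can(\can^{-1}(1\otimes\gamma)a)$, is bijective.
\end{enumerate}
\end{definition}

The next theorem contains the algebraic part of Theorem~0.1.

\begin{theorem}\label{main}
Assume that $\A$ satisfies {\rm(P1)} and {\rm(P2)}, and that the canonical map of $\A'$ is injective. Then both
conclusions of Theorem~\ref{transfer} hold for every equivariant algebra homomorphism $f\colon\A\to\A'$.
\end{theorem}
\begin{proof}
Both coactions are admissible, so we only need a map $\ell$ as in Lemma~\ref{exist}. Since $\can$ is bijective and $s$ is
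left $\B$-linear, the formula
$$
L(a\,\delta(\tilde a)):=a\,s(\tilde a)
$$
defines a left $\A$-linear map $L\colon\A\otimes\C\to\A\otimes\A$. It satisfies
$$
(\id\otimes\delta)\circ L=(L\otimes\id)\circ(\id\otimes\Delta),\qquad m\circ L=\id\otimes\varepsilon.
$$
Indeed, all these maps are left $\A$-linear, and on the generators $\delta(a)$ of $\A\otimes\C$ the two identities say
that $s$ is colinear and splits the multiplication. Hence $\ell(\gamma):=L(1\otimes\gamma)$ satisfies~\eqref{right}.
It satisfies \eqref{base} because $a_{(0)}\ell(a_{(1)})=L(\delta(a))=s(a)$.
\end{proof}

\subsection{Back to Hopf algebras}\label{back}

\begin{proof}[Proof of Theorem~\ref{hopf}]
Both coactions are multiplicative, hence admissible. A strong connection satisfies \eqref{right} by definition. It
satisfies \eqref{base} because, by~\eqref{left},
\begin{align*}
(\delta\otimes\id)\big(a_{(0)}\ell(a_{(1)})\big)
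&=a_{(0)}{a_{(3)}}^{\langle1\rangle}\otimes a_{(1)}S(a_{(2)})\otimes{a_{(3)}}^{\langle2\rangle}\\
&=a_{(0)}{a_{(1)}}^{\langle1\rangle}\otimes1\otimes{a_{(1)}}^{\langle2\rangle}.
\end{align*}
Now apply Lemma~\ref{exist} and Theorem~\ref{transfer}.
\end{proof}

\section{Base change for vector bundles associated with free actions of compact quantum groups}

Let $(H,\Delta)$ be a compact quantum group, and let $\cO(H)$ be the Hopf $*$-algebra spanned by the coefficients of its
finite-dimensional unitary representations. We use two basic facts from~\cite{wor}. There is a Haar state $\phi$ on~$H$,
which satisfies $(\id\otimes\phi)\circ\Delta=\phi(\cdot)1$. Every finite-dimensional $\cO(H)$-comodule has a basis in
which its coefficient matrix is unitary.

An \emph{action} on a unital C*-algebra $A$ is an injective coassociative unital $*$-homomorphism
$\delta\colon A\to A\omin H$ such that $\delta(A)(1\otimes H)$ has dense span. It is \emph{free}~\cite{ell} if
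$(A\otimes1)\delta(A)$ has dense span in $A\omin H$. The \emph{Peter--Weyl subalgebra} is
$$
\cP_H(A):=\{a\in A\mid\delta(a)\in A\otimes\cO(H)\}.
$$
It is an $\cO(H)$-comodule algebra: coassociativity shows that $\delta$ maps it into $\cP_H(A)\otimes\cO(H)$, and the
injectivity of $\delta$ gives the counit axiom. Its coaction-invariant subalgebra is the fixed-point C*-algebra
$B:=\{b\in A\mid\delta(b)=b\otimes1\}$.

\begin{lemma}[cf.\ {\cite[Lemma 3.3]{sw}}]\label{cstar}
If the action on $A$ is free, then every finite-dimensional left $\cO(H)$-comodule $V$ has a frame over $\cP_H(A)$.
\end{lemma}
\begin{proof}
Let $u\in M_n(\cO(H))$ be a unitary coefficient matrix of~$V$. Regard $A$ and $H$ as subalgebras of $A\omin H$. Then
$E:=\{x\in A^n\mid\delta(x)=xu\}$ is the module associated with~$V$. The averaging map
$$
R\colon(A\omin H)^n\longrightarrow A^n,\qquad R(w):=(\id\otimes\phi)(wu^*),
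$$
is continuous and left $A$-linear. It is onto because $R(xu)=x$.

We claim that $R(\delta(x))\in E$ for all $x\in A^n$. Let $u_2$ and $u_3$ be the copies of $u$ in the second and third
legs of $A\omin H\omin H$. Then $(\id\otimes\Delta)(u^*)\,u_2=u_3^*$, so coassociativity gives
$$
(\delta\otimes\id)\big(\delta(x)u^*\big)=(\id\otimes\Delta)\big(\delta(x)u^*\big)\,u_2.
$$
Applying $\phi$ to the third leg, we obtain $\delta(R(\delta(x)))=R(\delta(x))\,u$, as claimed.

By freeness, the rows $a\,\delta(x)$, with $a\in A$ and $x\in A^n$, have dense span in $(A\omin H)^n$. Applying $R$, we
see that $AE$ has dense span in~$A^n$. Approximating the rows of $I_n$, we find $X\in M_{N\times n}(A)$ with rows in~$E$,
and $Z\in M_{n\times N}(A)$, such that $\|I_n-ZX\|<1$. So $X$ has a left inverse~$T$, and
$I_n=X^*T^*TX\leq\|T\|^2X^*X$ shows that $X^*X$ is invertible.

Put $Y:=(X^*X)^{-1}X^*$, so that $YX=I_n$. From $\delta(X)=Xu$ we get
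$$
\delta(Y)=(u^*X^*Xu)^{-1}u^*X^*=u^*Y,\qquad\delta(XY)=Xuu^*Y=XY.
$$
Hence $X$ and $Y$ have entries in $\cP_H(A)$, and $XY$ has entries in~$B$.
\end{proof}

We can now complete the proof of Theorem~0.1.

\begin{theorem}
Let $(H,\Delta)$ act on unital C*-algebras $A$ and $A'$, freely on~$A$, with fixed-point subalgebras $B$ and~$B'$. Let
$f\colon A\to A'$ be an equivariant unital $*$-homomorphism. Then, for every left $\cO(H)$-comodule~$V$, the comparison
map
$$
B'\otimes_B\big(\cP_H(A)\Box^{\cO(H)}V\big)\longrightarrow\cP_H(A')\Box^{\cO(H)}V
$$
is an isomorphism of left $B'$-modules. If $\dim V<\infty$, then both associated modules are finitely generated
projective, and $f_*\colon K_0(B)\to K_0(B')$ satisfies
$$
f_*\big[\cP_H(A)\Box^{\cO(H)}V\big]=\big[\cP_H(A')\Box^{\cO(H)}V\big].
$$
\end{theorem}
\begin{proof}
The map $f$ restricts to an equivariant homomorphism of comodule algebras $\cP_H(A)\to\cP_H(A')$. Their coactions are
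admissible, and Lemma~\ref{cstar} provides frames, so Theorem~\ref{transfer} applies.
\end{proof}

\end{document}
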